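\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\d{{\rm d}}\def\e{{\rm e}}\def\var{{\rm var}}
\def\<{\langle}\def\>{\rangle}
\def\PP{\mathscr P}\def\U{\mathscr U}\def\K{\mathscr K}\def\L{\mathscr L}
\def\vv{\varepsilon}\def\nn{\nabla}
\allowdisplaybreaks

\title{\bf The Harris Theorem for McKean-Vlasov SDEs:\\ Optimal Range, Critical Interaction\\ and Distribution Dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider McKean-Vlasov SDEs satisfying a Lyapunov condition $L_\mu V\le K_0-K_1V^\alpha$ and a local mixing condition, whose drift is Lipschitz in the distribution for the variation norm with weight $V^\kappa$. A small Lipschitz constant is shown to guarantee ergodicity if and only if $\kappa<1$ and $3\alpha\ge1+2\kappa$. No monotonicity or continuity in the space variable is needed, and the convergence is exponential when $\alpha=1$. For reversible equilibria, the critical strength of the interaction is identified as the best constant in a transportation-information inequality. Exponential ergodicity is also proved when the noise depends on the distribution and is Lipschitz only in the weighted variation norm.
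\end{abstract}

\section{Introduction}

Let $L=\frac12{\rm tr}(a\nn^2)+b\cdot\nn$ on $\R^d$, with $a$ continuous and positive definite and $b$ locally bounded. Suppose that a function $1\le V\in C^2(\R^d)$ tends to infinity at infinity and
\begin{equation}\label{LY} LV\le K_0-K_1V^\alpha\end{equation}
for some $K_0,K_1>0$ and $\alpha\in(0,1]$. Then the law of the $L$-diffusion converges to a unique invariant probability measure. The rate is exponential if $\alpha=1$, by the Harris theorem (see \cite{HM}), and polynomial if $\alpha<1$ (see \cite{DFG}). Nothing is required of the increments $b(x)-b(y)$. For instance, if $a=I_d$ and $b(x)=-|x|^{p-2}x$ at infinity, then $\alpha=1$ is available for $p\ge1$, whereas dissipativity at long distance needs $p\ge2$.

We ask how much of this remains true for the McKean-Vlasov SDE
\begin{equation}\label{E}\d X_t=b(X_t,\L_{X_t})\d t+\sigma(X_t,\L_{X_t})\d B_t,\end{equation}
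where $B_t$ is a Brownian motion and $\L_{X_t}$ is the law of $X_t$. Let $a=\sigma\sigma^*$ and $L_\mu=\frac12{\rm tr}(a(\cdot,\mu)\nn^2)+b(\cdot,\mu)\cdot\nn$. For a signed measure $\eta$ and a function $f>0$, we write $\|\eta\|_f=|\eta|(f)$ and $\|\eta\|_{\var}=|\eta|(1)$. The set of probability measures integrating $f$ is denoted by $\PP_f$.

Our starting point is the theorem of F.-Y. Wang \cite[Theorem 2.1]{W23}. It gives exponential ergodicity in a weighted Wasserstein quasi-distance $\mathbf W$ when $L_\mu$ satisfies \eqref{LY} with $\alpha=1$. It assumes in addition that $|\sigma^*\nn V|\le CV$, that $a=cI_d+\hat\sigma\hat\sigma^*$ with $\hat\sigma$ Lipschitz and distribution free, and that
\begin{equation}\label{MON}
\<b(x,\mu)-b(y,\nu),x-y\>+\tfrac12\|\hat\sigma(x)-\hat\sigma(y)\|_{HS}^2\le K|x-y|^2+\theta|x-y|\hat{\mathbf W}(\mu,\nu),
\end{equation}
where $\hat{\mathbf W}$ is a normalized form of $\mathbf W$ and $\theta$ is below an explicit bound.

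Related results for weak interactions are due to \cite{BUT,BRS,EGZ} for additive noise, and to \cite{W23b,HW} for singular drifts. Distribution dependent noise is treated in \cite{HLM} under dissipativity at long distance and Lipschitz continuity in the $L^1$-Wasserstein distance. The closest recent work is that of Hua, Wang and Xie \cite{HWX}. They transfer exponential or polynomial rates from the equation frozen at an equilibrium, provided that a kernel built from derivative estimates of the frozen semigroup has small $L^1$-norm. This sufficient condition recovers the bifurcation point of a Curie-Weiss model. When the noise depends on the distribution, they use a weighted H\"older dual distance, which is weaker than the weighted variation distance.

We prove the following results.
\begin{enumerate}
\item[(a)] The Lyapunov condition, local mixing and a small Lipschitz constant of the drift in $\|\cdot\|_{V^\kappa}$ imply ergodicity exactly when $\kappa<1$ and $3\alpha\ge1+2\kappa$. No derivative estimate is assumed and the noise may be degenerate. For $\alpha=1$ this removes the monotonicity and regularity assumptions of \cite{W23} and gives convergence in a stronger distance. Outside this range, an arbitrarily weak interaction can create a second equilibrium.
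\item[(b)] Exponential ergodicity persists as long as the strength of the interaction is below the best constant in a transportation-information inequality. This threshold is exact for every reversible equilibrium with $C^1$ elliptic data.
\item[(c)] Exponential ergodicity holds for non-dissipative equations whose diffusion coefficient is Lipschitz in the distribution only with respect to $\|\cdot\|_V$.
\end{enumerate}
These results have some limits. The coefficients are autonomous, the smallness constants in (a) and (c) are not computed, and the threshold in (b) is not claimed to be exact without reversibility. In (c) we prove that solutions exist and that all of them converge, but not that they are unique.

The main idea is to freeze the flow of marginal laws. The resulting linear equation forgets its initial law by the argument of Harris, and it remains to estimate how far it moves the equilibrium. Doing so with Girsanov's theorem on time intervals of fixed length is the scheme of \cite{BUT,W23b}, and it is enough for $\alpha=1$. For $\alpha<1$ it misses the true boundary. We therefore work on dyadic time blocks, and use a convex test function to show that the effect of a block grows only like the square root of its length. For (b) and (c) we estimate the displacement in an integral norm in time, by entropy and by maximal regularity respectively.

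The results (a), (b) and (c) are proved in Sections 2, 3 and 4.

\section{Under a Lyapunov condition alone}

In this section and the next, we consider
\begin{equation}\label{E1}\d X_t=\big\{b_0(X_t)+\sigma(X_t)u(X_t,\L_{X_t})\big\}\d t+\sigma(X_t)\d B_t,\end{equation}
where $b_0,\sigma,u$ are measurable and $b_0,\sigma$ are locally bounded. If $a$ is invertible, every drift can be written in this form. Fix $V\in C^2(\R^d;[1,\infty))$ with $V(x)\to\infty$ as $|x|\to\infty$, and let
$$\alpha\in(0,1],\qquad\kappa\in[0,\alpha],\qquad W:=V^\kappa .$$
By a solution we mean a weak solution for which $t\mapsto\L_{X_t}(W)$ is locally bounded. When it is unique in law, we put $P_t^*\mu=\L_{X_t}$ for $\L_{X_0}=\mu$. We write $\<x\>=(1+|x|^2)^{1/2}$.

\subsection{Main results}

\begin{enumerate}
\item[$(A_1)$] {\bf (Lyapunov)} There are $K_0,K_1>0$ such that $L_\mu V\le K_0-K_1V^\alpha$ for all $\mu\in\PP_W$.
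\item[$(A_2)$] {\bf (Local mixing)} The SDE \eqref{E1} with $u=0$ is weakly well-posed, and its transition kernel $P^0$ at time $1$ satisfies
$$\sup_{|x|,|y|\le N}\|P^0(x,\cdot)-P^0(y,\cdot)\|_{\var}<2,\qquad N\ge1.$$
\item[$(A_3)$] {\bf (Interaction)} There is $\theta\ge0$ such that for $x\in\R^d$ and $\mu,\nu\in\PP_W$,
$$|u(x,\mu)|\le\theta\mu(W),\qquad|u(x,\mu)-u(x,\nu)|\le\theta\|\mu-\nu\|_W .$$
\end{enumerate}

\begin{thm}\label{T1} Assume $(A_1)$--$(A_3)$ with $\kappa<1$. Then \eqref{E1} is weakly well-posed in $\PP_W$. If moreover
\begin{equation}\label{RG}3\alpha\ge1+2\kappa,\end{equation}
then there is $\theta_0>0$, depending only on $b_0,\sigma,V$ and the constants in the Lyapunov condition and the weight, such that the following holds for $\theta\le\theta_0$. There is a unique invariant probability measure $\bar\mu\in\PP_W$, and $\|P_t^*\mu-\bar\mu\|_W\to0$ for every $\mu\in\PP_W$. Furthermore, there are $c,\lambda>0$ for which the following assertions hold.
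\begin{enumerate}
\item[$(1)$] If $\alpha=1$ and $\kappa>0$, then
\begin{equation}\label{EXP}\|P_t^*\mu-\bar\mu\|_W\le c\,\e^{-\lambda t}\|\mu-\bar\mu\|_W,\qquad t\ge0,\ \mu\in\PP_W.\end{equation}
For each $N$ there is also $c_N$ such that $\|P_t^*\mu-P_t^*\nu\|_W\le c_N\e^{-\lambda t}\|\mu-\nu\|_W$ whenever $\mu(W),\nu(W)\le N$.
\item[$(2)$] If $\alpha<1$, then with $\rho:=\frac{\alpha-\kappa}{1-\alpha}$,
$$\|P_t^*\mu-\bar\mu\|_W\le c\,\mu(V^\alpha)\,t^{-\rho},\qquad t\ge1,\ \mu\in\PP_{V^\alpha}.$$
\item[$(3)$] If $L_\mu V\le K_0-K_1V(q+1+\log V)^{-q}$ for some $q>0$ and all $\mu\in\PP_W$, then
$$\sup_{t\ge0}\exp\big[\lambda t^{1/(1+q)}\big]\,\|P_t^*\mu-\bar\mu\|_W<\infty,\qquad\mu\in\PP_V.$$
\end{enumerate}
\end{thm}

The rate in (2) is that of the linear theory \cite{DFG}. The next result shows that no other pair $(\alpha,\kappa)$ is possible. In particular, for interactions that are Lipschitz in total variation, the critical exponent is $\alpha=\frac13$.

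\begin{thm}\label{T2} Suppose that $\kappa=1$ or $3\alpha<1+2\kappa$. Then there are $V,K_0,K_1$ and a smooth $b_0$ on $\R$, with $\sigma=\sqrt2$, having the following property. For every $\theta>0$ there is $u$ such that $(A_1)$--$(A_3)$ hold and \eqref{E1} has two invariant probability measures in $\PP_W$.
\end{thm}

\paragraph{Remark 2.1.} (1) Under $(A_1)$ and $(A_3)$, condition $(A_2)$ holds whenever $a$ is continuous and positive definite. This follows from \cite{SV} and the Harnack inequality, as in Subsection 4.2. The first inequality in $(A_3)$ is a normalization: if $u(\cdot,\delta_0)=0$, it follows from the second after multiplying $\theta$ by $1+W(0)$.

(2) Let the autonomous hypotheses of \cite[Theorem 2.1]{W23} hold with Lyapunov function $V_0\ge0$, with $K_1>0$ and with $b$ continuous in $x$. There, for a function $\psi$ with $\psi(0)=0$, $\psi'>0$ on $[0,l)$ and $\psi'=0$ on $[l,\infty)$,
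$$\mathbf W(\mu,\nu)=\inf_\Pi\int\psi(|x-y|)\mathcal V\,\d\Pi,\qquad\hat{\mathbf W}(\mu,\nu)=\inf_\Pi\frac{\int\psi(|x-y|)\mathcal V\,\d\Pi}{\int\psi'(|x-y|)\mathcal V\,\d\Pi},$$
where $\Pi$ ranges over the couplings of $\mu$ and $\nu$, and $\mathcal V=1+\vv V_0(x)+\vv V_0(y)$ for a constant $\vv>0$. By the gradient bound, $V=(1+V_0)^{1+\delta}$ satisfies $(A_1)$ with $\alpha=1$ for small $\delta>0$. So we may take $W=1+V_0$. Letting $y\to x$ along rays in \eqref{MON} gives $|b(x,\mu)-b(x,\nu)|\le\theta\hat{\mathbf W}(\mu,\nu)$.

A maximal coupling shows that $\mathbf W\le C\|\cdot\|_W$, and that $\hat{\mathbf W}(\mu,\nu)\le C\|\mu-\nu\|_W$ if $\|\mu-\nu\|_{\var}\le1$. Passing through $\frac12(\mu+\nu)$, we get $(A_3)$ with $C\theta$ in place of $\theta$. Thus those hypotheses imply $(A_1)$--$(A_3)$. By Remark 2.2 below, \eqref{EXP} also holds on the whole explicit range of $\theta$ found in \cite{W23}. Theorem \ref{T2} with $\kappa=1$ shows that the gradient bound cannot be dropped if the weight is the Lyapunov function itself.

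\subsection{An example}

\paragraph{Example 2.1.} Let $\sigma=I_d$ and $b=b_0+u$, where $b_0$ is measurable and locally bounded, $|u|\le1$, and $(A_3)$ holds with small $\theta$. Suppose that $\<b(x,\mu),x\>\le-c_0|x|^p$ for $|x|\ge1$ and all $\mu$, where $c_0>0$ and $p\ge0$.

For $p>0$, let $V=\exp[\vv\<x\>^p]$ with $0<\vv<2c_0/p$, and let $\kappa\in(0,1)$. Then $L_\mu V\le-c|x|^{2p-2}V$ for large $|x|$. So the convergence is exponential if $p\ge1$, and has rate $\exp[-\lambda t^{p/(2-p)}]$ if $p\in(0,1)$.

For $p=0$, let $V=\<x\>^n$ with $3\le n<2c_0+2-d$. Then $(A_1)$ holds with $\alpha=1-2/n$. Theorem \ref{T1} applies to $W=\<x\>^k$ for $0\le k\le n-3$ and gives the rate $t^{-(n-2-k)/2}$.

\subsection{Proof of Theorem \ref{T1}}

\paragraph{A. Linear equations and well-posedness.} Let $\phi(r)=K_1r^\alpha$, or $\phi(r)=K_1r(q+1+\log r)^{-q}$ in case (3). On $[1,\infty)$, $\phi$ is increasing and concave and $\phi(r)/r$ is non-increasing. For $\Lambda\in(0,\infty]$, let $\U_\Lambda$ be the class of measurable $v_t(x)$, bounded on each $[0,T]\times\R^d$, such that $|v|\le\Lambda$ and
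$$L_t^vV\le K_0-\phi(V),\qquad L_t^v:=\tfrac12{\rm tr}(a\nn^2)+(b_0+\sigma v_t)\cdot\nn .$$
By $(A_2)$ and Girsanov's theorem, the SDE with generator $L^v_t$ is weakly well-posed. Let $P^v_{s,t}$ be its transition kernels. Each estimate below involves $v$ only on the time interval concerned. The constants $C,c,\lambda>0$ depend only on the data listed in the theorem, on the exponents displayed, and on $\Lambda$ when it is assumed finite.

By It\^o's formula,
\begin{equation}\label{MOM}P^v_{s,t}V^\gamma\le V^\gamma+K_0(t-s),\qquad\gamma\in[0,1].\end{equation}
If $v$ is time independent, $\phi(r)=K_1r^\alpha$, and $\pi$ is an invariant probability measure of $P^v$, then
\begin{equation}\label{INV}\pi(V^\alpha)\le K_0/K_1 .\end{equation}
Indeed, $K_1\int_0^tP^v_{0,s}V^\alpha\d s\le V+K_0t$ gives $\pi(V^\alpha\wedge n)\le\pi\big(n\wedge\frac{V/t+K_0}{K_1}\big)$, and we let $t\to\infty$ and then $n\to\infty$.

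Let $v,w\in\U_\infty$ with $|v_r-w_r|\le\xi_r$, let $0\le t-s\le1$, and put $I=\int_s^t\xi_r^2\d r$. Let $X$ solve the $w$-equation with $X_s=x$, and let $R$ be the Girsanov density on $[s,t]$ that turns it into the $v$-equation. If $I\le1$, then $\E|R-1|^p\le C_pI^{p/2}$ for all $p\ge1$. By H\"older's inequality and \eqref{MOM}, for $\gamma\in[0,1)$ and $j=1,2$,
\begin{equation}\label{GIR}\E\big[|R-1|^jV^\gamma(X_t)\big]\le CI^{j/2}V^\gamma(x),\qquad I\le1.\end{equation}
Using \eqref{MOM} when $I>1$, we obtain for every value of $I$ that
\begin{equation}\label{STEP}\|\nu P^v_{s,t}-\nu P^w_{s,t}\|_{V^\gamma}\le C\nu(V^\gamma)I^{1/2},\qquad\gamma\in[0,1).\end{equation}
For arbitrary $s\le t$, put $t_j=(t-j)\vee s$ and $\nu_r=\nu P^w_{s,r}$. Then
\begin{equation}\label{TEL}\mu P^v_{s,t}-\nu_t=(\mu-\nu)P^v_{s,t}+\sum_{j\ge0}\nu_{t_{j+1}}\big(P^v_{t_{j+1},t_j}-P^w_{t_{j+1},t_j}\big)P^v_{t_j,t}.\end{equation}
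Consequently, for $t\le T$,
\begin{equation}\label{LOC}\|\mu P^v_{0,t}-\nu P^w_{0,t}\|_W^2\le C_T\|\mu-\nu\|_W^2+C_T\nu(W)^2\int_0^t\xi_r^2\d r.\end{equation}

Now fix $\mu\in\PP_W$ and consider the weakly continuous flows $(\gamma_t)_{t\le T}$ with $\gamma_t(W)\le\mu(W)+K_0t$. They form a complete space under $\sup_t\e^{-Nt}\|\cdot\|_W$. For such a flow, $v_t=u(\cdot,\gamma_t)$ belongs to $\U_\infty$. By \eqref{MOM}, \eqref{LOC} and $(A_3)$, the map $\gamma\mapsto\mu P^v_{0,\cdot}$ is a contraction of this space for large $N$. The marginal flow of any solution is a fixed point, and conversely. This proves the weak well-posedness.

\paragraph{B. Uniform Harris estimates.} The next lemma adapts the arguments of \cite{HM,DFG} to the class $\U_\Lambda$. Let $H(r)=\int_1^r\d s/\phi(s)$.

\begin{lem}\label{LH} Let $\Lambda<\infty$, $v\in\U_\Lambda$, and let $\eta$ be a signed measure with $\eta(1)=0$. For $s,t\ge0$ and $\gamma\in[0,1]$,
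\begin{equation}\label{H1}\|\eta P^v_{s,s+t}\|_{V^\gamma}\le C|\eta|\Big(V^\gamma\wedge\big\{V\,H^{-1}(ct)^{\gamma-1}\big\}\Big).\end{equation}
If $\phi(r)=K_1r$, then for $\gamma\in(0,1]$,
\begin{equation}\label{H2}\|\eta P^v_{s,s+t}\|_{V^\gamma}\le C\e^{-\lambda t}\|\eta\|_{V^\gamma}.\end{equation}
\end{lem}

\begin{proof} Since $\eta=\eta^+(1)^{-1}\iint(\delta_x-\delta_y)\eta^+(\d x)\eta^-(\d y)$, we may take $\eta=\delta_x-\delta_y$ with $x\ne y$. By \eqref{MOM} and the boundedness of $(\log H^{-1})'$, we may take $t=n\in\mathbb N$.

Let $P=P^v_{r,r+1}$. Girsanov's theorem and the Cauchy-Schwarz inequality give $P^0(x,A)^2\le\e^{\Lambda^2}P(x,A)$. Hence, by $(A_2)$, for each $N$ there is $\delta_N>0$ such that
\begin{equation}\label{DOB}1-\tfrac12\|P(x,\cdot)-P(y,\cdot)\|_{\var}=\inf_A\{P(x,A)+P(y,A^c)\}\ge\delta_N,\qquad|x|,|y|\le N.\end{equation}
Let $\tilde V=V+\phi(V)$ and $K=K_0(1+\phi'(1))$. By concavity, $(\partial_h+L^v_{r+h})(V+h\phi(V))\le K$ for $h\in[0,1]$. Therefore $P\tilde V\le\tilde V-\phi(V)+K$.

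Choose $N$ with $\phi(V(x))\ge4K$ for $|x|>N$. Let $(X_n,Y_n)$ be the Markov coupling of the two chains which is maximal at each step, and put
$$S_n=1+1_{\{X_n\ne Y_n\}}\big\{2K/\delta_N+\tilde V(X_n)+\tilde V(Y_n)\big\}.$$
On $\{S_n>1\}$, use \eqref{DOB} if $|X_n|,|Y_n|\le N$, and the choice of $N$ otherwise. This gives
$$\E[S_{n+1}|\mathscr F_n]\le S_n-\tfrac12\big\{\phi(V(X_n))+\phi(V(Y_n))\big\}\le S_n-c\phi(S_n).$$
On $\{S_n=1\}$ we have $S_{n+1}=1$. So $\|\eta P^v_{s,s+n}\|_V\le\E S_n\le S_0\le C\|\eta\|_V$.

The function $\Psi_n(r)=H^{-1}(H(r)+cn)$ is increasing and concave on $[1,\infty)$, and $H(r-c\phi(r))\le H(r)-c$. By Jensen's inequality, $\E[\Psi_n(S_n)1_{\{S_n>1\}}]$ is non-increasing in $n$. Thus $\P(X_n\ne Y_n)\le S_0/H^{-1}(cn)$. Now \eqref{H1} follows from $\|\cdot\|_{V^\gamma}\le\|\cdot\|_{\var}^{1-\gamma}\|\cdot\|_V^\gamma$.

If $\phi$ is linear, $\E(S_n-1)$ decays geometrically, which is \eqref{H2} for $\gamma=1$. For $\gamma<1$, apply this to $V^\gamma$, which satisfies $L^v_tV^\gamma\le\gamma K_0-\gamma K_1V^\gamma$.
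\end{proof}

In parts B--D we assume from now on that $\alpha<1$, that \eqref{RG} holds, and that $\phi(r)=K_1r^\alpha$. Put
$$\beta=\frac1{1-\alpha},\qquad G_t=W\wedge\big(Vt^{-1-\rho}\big),\quad t\ge1.$$
Then $1+\rho=\beta(1-\kappa)$, and \eqref{RG} means that $\rho\ge\frac12$. We have $G_1=W$, $G_t\le t^{-\rho}V^\alpha$, and $G_t\le G_s\le(t/s)^{1+\rho}G_t$ for $1\le s\le t$. Since $H^{-1}(ct)\ge c't^\beta$, \eqref{H1} gives
\begin{equation}\label{H3}\|\eta P^v_{s,s+t}\|_W\le C|\eta|(G_t),\qquad t\ge1,\ v\in\U_1,\ \eta(1)=0.\end{equation}

\begin{lem}\label{LM} Let $c_1=K_1/(1+\rho)$ and $M=K_0/(c_1\rho)$. For $v\in\U_\infty$, $s,r\ge0$ and $t\ge1$,
$$P^v_{s,s+r}G_t\le G_{t+c_1r}+Mt^{-\rho}.$$
\end{lem}

\begin{proof} For $h\in[s,s+r]$ let $\ell=t+c_1(s+r-h)$. We apply the It\^o-Tanaka formula to $G_\ell(X_h)$, the minimum of $W(X_h)$ and $V(X_h)\ell^{-1-\rho}$. The local time term is non-positive. Where $V\ge\ell^\beta$, the drift is at most $K_0V^{\kappa-1}\le K_0\ell^{-1-\rho}$. Where $V<\ell^\beta$, we have $V/\ell\le V^\alpha$, so the drift is at most
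$$\ell^{-1-\rho}\big(K_0-K_1V^\alpha+K_1V/\ell\big)\le K_0\ell^{-1-\rho}.$$
Localization and integration in $h$ finish the proof.
\end{proof}

\paragraph{C. The response estimate.} The following lemma is where \eqref{RG} is used.

\begin{lem}\label{LR} Let $w\in\U_1$ be time independent with invariant probability measure $\pi$, and let $v\in\U_1$. Let $N\le t$ be a power of $2$, and suppose that $|v_r-w|\le\vv$ for $r\in[t-N,t]$. Then
$$\|\pi P^v_{t-N,t}-\pi\|_W\le C\vv,$$
where $C$ does not depend on $N$.
\end{lem}

\begin{proof} By Lemma \ref{LM} and \eqref{INV}, we may assume that $0<\vv\le1$. Let $f$ be bounded with $|f|\le W$, and put
$$g_n=P^v_{t-n,t}f,\qquad h_n=g_n-\pi(g_n),\qquad0\le n\le N.$$
We have to bound $|\pi(g_N)-\pi(g_0)|$. By \eqref{STEP}, $|\pi(g_1)-\pi(g_0)|\le C\vv$. By \eqref{H3}, there is $C_1\ge1$ such that
\begin{equation}\label{HN}|h_n|\le C_1\{G_n+\pi(G_n)\},\qquad n\ge1.\end{equation}

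(a) \emph{A convex function.} Fix a power $k\le N/2$ of $2$ with $k\vv^2\le1$. Choose $\delta>0$ with $\kappa(1+\delta)<\alpha<1-\delta$. Let $\ell=k^{\beta\kappa}$ and $y=Vk^{-\beta}$, so that $G_k=\ell(y\wedge y^\kappa)$. Put $\omega_0(z)=\ell\max\{(z/\ell)^{1-\delta},(z/\ell)^{1+\delta}\}\ge z$ for $z\ge0$, and
$$\tilde G_k:=\omega_0(G_k)=\ell\min\{y^{1-\delta},y^{\kappa(1+\delta)}\},\qquad m_k:=\pi(\tilde G_k)\ge\pi(G_k).$$
Define $\omega(z)=m_k$ for $|z|\le2C_1m_k$, and $\omega(z)=\omega_0(|z|)$ otherwise. Then $\omega$ is non-decreasing in $|z|$, and $\int_0^\infty\d z/\omega(z)\le2C_1+2/\delta$. Let $\Phi$ be defined by $\Phi(0)=\Phi'(0)=0$ and $\Phi''=1/\omega$. Then $|\Phi'|\le C$, $0\le\Phi(z)\le C|z|$, and
\begin{equation}\label{TAY}\Phi(z')-\Phi(z)\ge\Phi'(z)(z'-z)+\frac{(z'-z)^2}{2\{\omega(z)+\omega(z')\}}.\end{equation}
For $k\le n\le2k$, \eqref{HN} shows that $|h_n|\le2C_1G_k$ wherever $|h_n|>2C_1m_k$. Hence
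\begin{equation}\label{OM}\omega(h_n)\le m_k+C\tilde G_k,\qquad k\le n\le2k.\end{equation}

(b) \emph{One block.} Let $k\le n<2k$. Let $X,X'$ be the positions of the stationary $w$-process at times $t-n-1$ and $t-n$, and let $R$ be the Girsanov density for $v$ on this interval. Put
$$\Delta_n=h_n(X')-h_{n+1}(X),\quad\Omega_n=\omega(h_n(X'))+\omega(h_{n+1}(X)),\quad J_n=\E\big[|R-1||\Delta_n|\big].$$
Since $\E[R|X]=1$ and $\E[Rg_n(X')|X]=g_{n+1}(X)$, we have
$$\E[R\Delta_n|X]=d_n:=\pi(g_{n+1})-\pi(g_n).$$
As $\E\Delta_n=0$, it follows that $|d_n|\le J_n$. Moreover,
$$\big|\E[\Phi'(h_{n+1}(X))\Delta_n]\big|\le\|\Phi'\|_\infty(|d_n|+J_n)\le CJ_n.$$
So \eqref{TAY} yields $\frac12\E[\Delta_n^2/\Omega_n]\le\pi(\Phi(h_n))-\pi(\Phi(h_{n+1}))+CJ_n$. With $J=\sum_{n=k}^{2k-1}J_n<\infty$, summation gives
$$\sum_{n=k}^{2k-1}\E[\Delta_n^2/\Omega_n]\le2\pi(\Phi(h_k))+CJ\le C(m_k+J).$$
Next, apply \eqref{GIR} with $j=2$ and $\gamma=0,\ 1-\delta,\ \kappa(1+\delta)$. Together with \eqref{OM}, this gives $\E[(R-1)^2\Omega_n]\le C\vv^2m_k$. By the Cauchy-Schwarz inequality, $J^2\le C(m_k+J)k\vv^2m_k$. Since $k\vv^2\le1$, we conclude that
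\begin{equation}\label{BL}|\pi(g_{2k})-\pi(g_k)|\le J\le C\vv\sqrt k\,m_k .\end{equation}

(c) \emph{Summation.} Since $\rho\ge\frac12$, we have $\sqrt k\,\ell\le k^{\beta\alpha}=V^\alpha y^{-\alpha}$. As $k$ runs over the powers of $2$, $y$ runs over a geometric progression. Hence
$$\sum_k\sqrt k\,\tilde G_k\le V^\alpha\sum_k\min\{y^{1-\delta-\alpha},y^{\kappa(1+\delta)-\alpha}\}\le CV^\alpha,$$
and $\sum_k\sqrt k\,m_k\le C$ by \eqref{INV}.

Let $k_*$ be the smallest power of $2$ such that $k_*=N$ or $k_*\vv^2>1$. By \eqref{BL}, $|\pi(g_{k_*})-\pi(g_0)|\le C\vv$. If $k_*<N$, then \eqref{HN}, Lemma \ref{LM} and \eqref{INV} give
$$|\pi(g_N)-\pi(g_{k_*})|=\big|\pi P^v_{t-N,t-k_*}(h_{k_*})\big|\le Ck_*^{-\rho}\le C\vv.\qedhere$$
\end{proof}

\paragraph{D. The invariant measure and proof of (2).} Let $\theta\le(1+M+K_0/K_1)^{-1}$. The set $\mathscr M=\{\mu:\mu(V^\alpha)\le K_0/K_1\}$ is complete under $\|\cdot\|_W$. It contains the Dirac mass at a minimum point of $V$, since $L_\mu V\ge0$ there.

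For $\mu\in\mathscr M$, $v=u(\cdot,\mu)$ belongs to $\U_1$. By \eqref{H1} with $\gamma=0$,
$$\|(\delta_0P^v_{0,s}-\delta_0)P^v_{0,n}\|_{\var}\le C(1+s)n^{-\beta}.$$
Since $\beta>1$, $\delta_0P^v_{0,n}$ converges in variation to an invariant probability measure $\Gamma(\mu)$ of $P^v$. By \eqref{INV}, $\Gamma(\mu)\in\mathscr M$. For $\mu,\nu\in\mathscr M$, \eqref{H3} and Lemma \ref{LR} give
$$\|\Gamma(\mu)-\Gamma(\nu)\|_W\le\limsup_{j\to\infty}\|\Gamma(\nu)P^v_{0,2^j}-\Gamma(\nu)\|_W\le C\theta\|\mu-\nu\|_W.$$
For small $\theta$, $\Gamma$ has a fixed point $\bar\mu$, which is invariant for $P_t^*$.

Now let $\mu\in\PP_W$, $\mu_t=P_t^*\mu$ and $v_t=u(\cdot,\mu_t)$, and put
$$D(t)=\|\mu_t-\bar\mu\|_W,\qquad F(t)=t^{-\rho}+\mu(G_t).$$
By Lemma \ref{LM},
\begin{equation}\label{ABS}\mu_s(W)\le\mu(G_{1+c_1s})+M,\qquad s\ge0.\end{equation}
Let $t\ge1$. If $t\le2$ or $\mu(G_{1+c_1t/2})>1$, then \eqref{ABS} gives $D(t)\le CF(t)$. Otherwise $|v_s|\le1$ for $s\ge t/2$. In that case take a power $N$ of $2$ in $(t/4,t/2]$ and write
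$$\mu_t-\bar\mu=(\mu_{t-N}-\bar\mu)P^v_{t-N,t}+\big(\bar\mu P^v_{t-N,t}-\bar\mu\big).$$
We bound the first term by \eqref{H3} and Lemma \ref{LM}, and the second by Lemma \ref{LR}. This yields
$$D(t)\le CF(t)+C\theta\sup_{s\in[t/2,t]}D(s).$$
Since $F(s)\le2^{1+\rho}F(t)$ for $s\in[t/2,t]$, the finite number $S=\sup_{[1,T]}D/F$ satisfies $S\le C+C\theta S$. For small $\theta$ we obtain $D(t)\le CF(t)$ for all $t\ge1$.

This proves (2). By dominated convergence it also gives $D(t)\to0$ for every $\mu\in\PP_W$, and hence the uniqueness of $\bar\mu$. If $\alpha=1$, then $(A_1)$ and \eqref{RG} also hold for some $\alpha'<1$. So the existence, uniqueness and convergence are proved in all cases.

\paragraph{E. Proof of (1).} Let $\alpha=1$ and $\kappa\in(0,1)$, and for the moment let $\theta$ be arbitrary. With $\mu_t=P_t^*\mu$,
\begin{equation}\label{MW}\mu_t(W)\le\e^{-\kappa K_1t}\mu(W)+(1-\e^{-\kappa K_1t})K_0/K_1.\end{equation}
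Let $N_0=1+2K_0/K_1$ and $\K=\{\mu:\mu(W)\le N_0\}$. This set is preserved by $P_t^*$ and contains every invariant measure in $\PP_W$. On it, $|u|\le\Lambda:=1\vee(\theta N_0)$.

Let $\mu,\nu\in\K$, $\Delta_t=\|\mu_t-\nu_t\|_W$, and $\xi_t\ge\|u(\cdot,\mu_t)-u(\cdot,\nu_t)\|_\infty$. By \eqref{TEL}, \eqref{STEP}, \eqref{H2} and the Cauchy-Schwarz inequality,
\begin{equation}\label{VOL}\Delta_t^2\le C\e^{-\lambda t}\Delta_0^2+C\int_0^t\e^{-\lambda(t-r)}\xi_r^2\,\d r.\end{equation}
If $\theta N_0\le1$, the constants do not depend on $\theta$. Taking $\xi_r=\theta\Delta_r$, Gronwall's lemma gives $\Delta_t^2\le C\e^{-(\lambda-C\theta^2)t}\Delta_0^2$. By \eqref{MW}, a measure with $\mu(W)\le N$ enters $\K$ within a time depending only on $N$. On this initial interval we use \eqref{LOC} and Gronwall's lemma. This proves the second assertion of (1) for small $\theta$. The first one follows from the next lemma, whose last step is the classical argument of Datko \cite{DA}.

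\begin{lem}\label{LC} Assume $(A_1)$--$(A_3)$ with $\alpha=1$, $\kappa\in(0,1)$ and any $\theta$. Let $\bar\mu\in\PP_W$ be invariant. Then \eqref{EXP} holds for some $c,\lambda>0$ if and only if there is $C$ such that every $\mu\in\K$ admits a measurable $\xi$ with
$$\|u(\cdot,P_t^*\mu)-u(\cdot,\bar\mu)\|_\infty\le\xi_t,\qquad\int_0^\infty\xi_t^2\,\d t\le C\|\mu-\bar\mu\|_W^2 .$$
\end{lem}

\begin{proof} The necessity follows from $(A_3)$. Conversely, let $\mu\in\K$ and $\Delta_t=\|\mu_t-\bar\mu\|_W$. By \eqref{VOL}, $\sup_t\Delta_t^2+\int_0^\infty\Delta_t^2\d t\le C\Delta_0^2$. Applying this to $\mu_s\in\K$ gives $\Delta_t^2\le C\Delta_s^2$ for $s\le t$. Integration over $s\in[0,t]$ gives $t\Delta_t^2\le C^2\Delta_0^2$. So $\Delta_T\le\frac12\Delta_0$ for a fixed $T$, and iteration proves \eqref{EXP} on $\K$. We may assume that $\lambda\le\kappa K_1$.

If $\mu\notin\K$, then $\mu(W)\le2\Delta_0$. Define $t_0$ by $\e^{\kappa K_1t_0}=\mu(W)$. By \eqref{MW}, $\Delta_t\le C\e^{-\kappa K_1t}\mu(W)$ for $t\le t_0$, and $\mu_{t_0}\in\K$. For $t\ge t_0$ we therefore have $\Delta_t\le C\e^{-\lambda(t-t_0)}\le C\e^{-\lambda t}\mu(W)$.
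\end{proof}

\paragraph{Remark 2.2.} In the setting of Remark 2.1(2), we have $1\wedge\hat{\mathbf W}\le C\mathbf W$. Indeed, a coupling of cost at most $\frac12\psi(l/2)$ gives mass at least $\frac12$ to $\{|x-y|\le l/2\}$, where $\psi'$ is bounded below. Hence $\|u(\cdot,\mu)-u(\cdot,\bar\mu)\|_\infty\le C\mathbf W(\mu,\bar\mu)$ on $\K$. Whenever \cite[Theorem 2.1]{W23} gives exponential contraction in $\mathbf W$, Lemma \ref{LC} therefore gives \eqref{EXP}.

\paragraph{F. Proof of (3).} The hypothesis implies $(A_1)$ for some $\alpha<1$ satisfying \eqref{RG}, with another $K_1$. So part D applies. Let $\mu\in\PP_V$. By \eqref{ABS}, there is $s$ such that $v_r=u(\cdot,\mu_r)$ satisfies $|v_r|\le1$ for $r\ge s$.

Let $\zeta=1/(1+q)$. For the logarithmic $\phi$ we have $H^{-1}(t)\ge c\,\e^{ct^\zeta}$, so \eqref{H1} gives
$$\|\eta P^v_{r,r+t}\|_W\le C\e^{-2\lambda t^\zeta}\|\eta\|_{V^\alpha},\qquad r\ge s,\ \eta(1)=0.$$
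Use \eqref{TEL} with $w=u(\cdot,\bar\mu)$ and $\nu=\bar\mu$, and \eqref{STEP} with $\gamma=\alpha$. Then
$$D(t)\le C\mu_s(V^\alpha)\e^{-2\lambda(t-s)^\zeta}+C\theta\sum_{0\le j<t-s}\e^{-2\lambda j^\zeta}\sup_{[t_{j+1},t_j]}D.$$
For $r\in[t_{j+1},t_j]$ we have $(t-s)^\zeta\le(j+1)^\zeta+(r-s)^\zeta$. Hence $S=\sup_{t\in[s,T]}\e^{\lambda(t-s)^\zeta}D(t)$ satisfies $S\le C\mu_s(V^\alpha)+C\theta S$. This proves (3) for small $\theta$.\qed

\subsection{Proof of Theorem \ref{T2}}

We take $b_0=-U'$ and $\pi_0\propto\e^{-U}\d x$, where $U$ and $V$ are chosen as follows.

If $\alpha<1$, let $n=2/(1-\alpha)$ and $k=n\kappa$. The assumption $3\alpha<1+2\kappa$ means that $k>n-3$. Take $V=\<x\>^n$ and $U=(k+2)\log\<x\>$. Then $(V''+b_0V')/V^\alpha\to n(n-3-k)<0$ as $|x|\to\infty$.

If $\alpha=1$, then $\kappa=1$. Take $U=x^2/2$ and $V=2\e^{x^2/2}/(2+x^2)$. Then $(\log V)'=x^3/(2+x^2)$, and $(V''+b_0V')/V\to-1$.

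In both cases $V$ is increasing in $|x|$, $V''+b_0V'\le K_0-K_1V^\alpha$ for some $K_0,K_1>0$, and
\begin{equation}\label{DIV}\pi_0(W)<\infty,\qquad\pi_0(\<\cdot\>W)=\infty.\end{equation}
For $\vv>0$, define
$$b(x,\mu)=b_0(x)-\vv\|\mu-\pi_0\|_W\,x/\<x\>.$$
The added drift points inwards, so $(A_1)$ holds with the same $K_0,K_1$. Condition $(A_2)$ holds by Remark 2.1(1), and $(A_3)$ holds with $\theta=\vv(1+\pi_0(W))$.

The diffusion with drift $b_0-sx/\<x\>$ has invariant probability measure $\pi_s\propto\e^{-s\<x\>}\pi_0$. So $\pi_s$ is invariant for \eqref{E1} whenever $s=\vv F(s)$, where $F(s)=\|\pi_s-\pi_0\|_W$. One solution is $s=0$. The function $F$ is continuous, and it is bounded because $\pi_s(W)\le\pi_0(W)$. By Fatou's lemma and \eqref{DIV},
$$\liminf_{s\downarrow0}\frac{F(s)}s\ge\int\big|\pi_0(\<\cdot\>)-\<x\>\big|\,W(x)\,\pi_0(\d x)=\infty,$$
whether or not $\pi_0(\<\cdot\>)$ is finite. Hence there is also a solution $s>0$, for every $\vv>0$.\qed

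\section{Under a transportation-information inequality}

We now determine how strong the interaction may be. Assume $(A_1)$--$(A_3)$ with $\alpha=1$, $\kappa\in(0,1)$ and an arbitrary $\theta$, and let $\bar\mu\in\PP_W$ be an invariant probability measure of $P_t^*$. Let $(\bar L,\mathscr D(\bar L))$ be the generator in $L^2(\bar\mu)$ of the diffusion frozen at $\bar\mu$.

Fix a non-empty family $\mathcal F$ of bounded measurable functions with $|f|\le W$, and put
$$D(\mu)=\sup_{f\in\mathcal F}|\mu(f)-\bar\mu(f)|.$$
Examples are the variation distance, the $L^1$-Wasserstein distance when $|x|\le W(x)$, and the deviation of a single bounded observable. Let $\vartheta_c$ be the supremum of the $\vartheta\ge0$ such that
\begin{equation}\label{TI}\vartheta^2D(g^2\bar\mu)^2\le-2\bar\mu(g\bar Lg),\qquad g\in\mathscr D(\bar L),\ \bar\mu(g^2)=1.\end{equation}
This is the transportation-information inequality of \cite{GLWY}.

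\subsection{Main result and example}

\begin{enumerate}
\item[$(B_\vartheta)$] {\bf (Strength of the interaction)} There is $K<\infty$ such that for all $\mu\in\PP_W$, the function $w(\mu):=u(\cdot,\mu)-u(\cdot,\bar\mu)$ satisfies
$$\|w(\mu)\|_\infty\le KD(\mu),\qquad\|w(\mu)\|_{L^2(\mu)}\le\vartheta D(\mu).$$
\end{enumerate}
No smallness of $K$ is required. Clearly $(B_\vartheta)$ holds if $\|w(\mu)\|_\infty\le\vartheta D(\mu)$.

\begin{thm}\label{T3}
\begin{enumerate}
\item[$(1)$] If $(B_\vartheta)$ holds for some $\vartheta<\vartheta_c$, then $\bar\mu$ is the unique invariant probability measure in $\PP_W$, and \eqref{EXP} holds.
\item[$(2)$] Suppose that $a\in C^1$ is positive definite, $\bar\mu=\e^{-U}\d x$ with $U\in C^1$, and $L_{\bar\mu}=\frac12\e^U{\rm div}(\e^{-U}a\nn)$. For every $\vartheta>\vartheta_c$ there is an interaction, with the same frozen operator $L_{\bar\mu}$, which satisfies $(A_1)$--$(A_3)$ and $(B_\vartheta)$ and has a second invariant probability measure in $\PP_W$.
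\item[$(3)$] If $D(\mu)=\|\mu-\bar\mu\|_{\var}$ and $\lambda_1{\rm Var}_{\bar\mu}(g)\le-\bar\mu(g\bar Lg)$ on $\mathscr D(\bar L)$, then $\vartheta_c\ge\sqrt{\lambda_1/2}$.
\end{enumerate}
\end{thm}

Assertion (3) is essentially contained in \cite{GLWY}. Functional inequalities were used to compare stationary solutions in \cite{BKS}. The point of (1) is that global exponential convergence holds up to $\vartheta_c$ without a log-Sobolev inequality, which fails for the models $b(x)=-|x|^{p-2}x$ with $p\in[1,2)$. For $p=1$ we can give the threshold explicitly.

\paragraph{Example 3.1.} Let $d=1$, $\sigma=1$, $b(x,\mu)=-{\rm sgn}(x)+u(x,\mu)$ and $\bar\mu=\e^{-2|x|}\d x$. Suppose that
$$u(\cdot,\bar\mu)=0,\qquad|u(x,\mu)-u(x,\nu)|\le\vartheta\|\mu-\nu\|_{\var}.$$
If $\vartheta<\frac12$, then \eqref{EXP} holds with $W=\e^{\vv\<x\>}$ for small $\vv>0$. For every $\vartheta>\frac12$, there is such a $u$ satisfying $(A_1)$ for which the invariant measure is not unique. In particular, the constant in Theorem \ref{T3}(3) is optimal.

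\begin{proof} Let $\vartheta<\frac12$. Then $|u|\le2\vartheta<1$, so $(A_1)$ holds with $\alpha=1$ and $V=\e^{2\vv\<x\>}$ for small $\vv$. The inequality ${\rm Var}_{\bar\mu}(g)\le\bar\mu(g'^2)$ for the two-sided exponential law (see \cite{BL}) gives $\lambda_1=\frac12$. So $\vartheta_c\ge\frac12$, and Theorem \ref{T3}(1) applies.

Let $\vartheta>\frac12$ and $\pi_s=(1-s)\e^{-2(1-s)|x|}\d x$. Since $\|\pi_s-\bar\mu\|_{\var}\to2$ as $s\uparrow1$, we can choose $s\in(0,1)$ with $\vartheta\|\pi_s-\bar\mu\|_{\var}\ge1$. For $u(x,\mu)=\{s\wedge\vartheta\|\mu-\bar\mu\|_{\var}\}\,{\rm sgn}(x)$, both $\bar\mu$ and $\pi_s$ are invariant.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

(1) We verify the condition of Lemma \ref{LC}. Fix $\vartheta<\vartheta_2<\vartheta_1<\vartheta_c$. For $\mu\in\K$, let
$$\mu_t=P_t^*\mu,\qquad v_t=u(\cdot,\mu_t),\qquad w_t=w(\mu_t),\qquad\nu_t=\bar\mu P^v_{0,t}\in\K.$$
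We first show that
\begin{equation}\label{GAIN}\vartheta_1^2\int_0^TD(\nu_t)^2\,\d t\le\int_0^T\nu_t(|w_t|^2)\,\d t,\qquad T>0.\end{equation}
We use the Feynman-Kac argument of \cite{WU,GLWY}. Let $f\in\mathcal F$, $c\in\R$ and $F=c(f-\bar\mu(f))$. By \eqref{TI}, for $g\in\mathscr D(\bar L)$ with $\bar\mu(g^2)=1$,
$$\bar\mu\big(g(\bar L+F)g\big)\le|c|D(g^2\bar\mu)-\tfrac12\vartheta_1^2D(g^2\bar\mu)^2\le\frac{c^2}{2\vartheta_1^2}.$$
So the semigroup generated by $\bar L+F$ has norm at most $\exp[tc^2/(2\vartheta_1^2)]$ on $L^2(\bar\mu)$.

Divide $[0,T]$ into intervals $I_i$ and choose a pair $(f_i,c_i)$ for each of them. Under the law $\bar\P$ of the stationary frozen process, the Markov property gives
$$\log\bar\E\exp\Big[\sum_i\int_{I_i}F_i(X_t)\d t\Big]\le\sum_i\frac{|I_i|c_i^2}{2\vartheta_1^2}.$$
By Girsanov's theorem, the law on $[0,T]$ of the $v$-process started from $\bar\mu$ has entropy at most $\frac12\int_0^T\nu_t(|w_t|^2)\d t$ relative to $\bar\P$. Let $\nu_I=|I|^{-1}\int_I\nu_t\d t$. The entropy inequality gives
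$$\sum_i|I_i|\Big\{c_i(\nu_{I_i}-\bar\mu)(f_i)-\frac{c_i^2}{2\vartheta_1^2}\Big\}\le\frac12\int_0^T\nu_t(|w_t|^2)\d t.$$
Optimizing over $(f_i,c_i)$, we get $\vartheta_1^2\sum_i|I_i|D(\nu_{I_i})^2\le\int_0^T\nu_t(|w_t|^2)\d t$.

For bounded $f$, the function $t\mapsto\nu_t(f)$ is continuous. Indeed, the Girsanov density is in $L^2(\bar\P)$, and $t\mapsto f(X_t)$ is continuous in $L^2(\bar\P)$ by stationarity. Hence $D(\nu_t)$ is lower semicontinuous in $t$, and $D(\nu_t)\le\liminf D(\nu_I)$ as $I$ shrinks to $t$. Fatou's lemma now gives \eqref{GAIN}.

By \eqref{H2}, $\|\mu_t-\nu_t\|_W\le e_t:=C\e^{-\lambda t}\|\mu-\bar\mu\|_W$. So $D(\mu_t)\le d_t:=D(\nu_t)+e_t$, and $d_t$ is bounded uniformly in $t$ and $\mu\in\K$. By $(B_\vartheta)$ and Young's inequality,
$$\nu_t(|w_t|^2)\le\mu_t(|w_t|^2)+\|w_t\|_\infty^2e_t\le\vartheta^2d_t^2+K^2d_t^2e_t\le\vartheta_2^2D(\nu_t)^2+Ce_t^2 .$$
Together with \eqref{GAIN}, this gives $\int_0^\infty d_t^2\d t\le C\|\mu-\bar\mu\|_W^2$. So Lemma \ref{LC} applies with $\xi_t=Kd_t$.

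(2) By the uniqueness for the martingale problem, $\bar L$ is the operator associated with the closure of $\mathscr E(g)=\frac12\bar\mu(|\sigma^*\nn g|^2)$ on $C_0^\infty(\R^d)$. Since $\vartheta>\vartheta_c$, there are $f\in\mathcal F$ and $g\in C_0^\infty(\R^d)$ with $\bar\mu(g^2)=1$ such that
$$2\mathscr E(g)<\vartheta^2|\bar\mu(g^2f)-\bar\mu(f)|^2.$$
Replace $g$ by $\{(g^2+\vv)/(1+\vv)\}^{1/2}$ with small $\vv>0$. The inequality is preserved, and $g$ is now smooth, positive and constant outside a compact set.

Let $\nu=g^2\bar\mu\ne\bar\mu$ and $z=\sigma^*\nn\log g$, so that $\nu(|z|^2)=2\mathscr E(g)>0$. Define
$$\chi(\mu)=1\wedge\frac{\vartheta|\mu(f)-\bar\mu(f)|}{\{\mu(|z|^2)\vee\nu(|z|^2)\}^{1/2}},\qquad\tilde u(x,\mu)=u(x,\bar\mu)+\chi(\mu)z(x).$$
The field $z$ is bounded with compact support, and $\chi$ is Lipschitz in $\|\cdot\|_{\var}$. So $\tilde u$ satisfies $(A_1)$ and $(A_3)$ with some constants, and it satisfies $(B_\vartheta)$ by construction. Finally, $\chi(\bar\mu)=0$ and $\chi(\nu)=1$. The operator frozen at $\nu$ is $L_{\bar\mu}+(a\nn\log g)\cdot\nn$, which is conservative and symmetric with respect to $\nu$. Hence both $\bar\mu$ and $\nu$ are invariant.

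(3) If $\bar\mu(g^2)=1$, then
$$\|g^2\bar\mu-\bar\mu\|_{\var}^2\le\bar\mu((g-1)^2)\,\bar\mu((g+1)^2)=4{\rm Var}_{\bar\mu}(g)\le-\frac4{\lambda_1}\bar\mu(g\bar Lg).$$
This is \eqref{TI} with $\vartheta^2=\lambda_1/2$.\qed

\section{McKean-Vlasov SDEs with distribution dependent noise}

We return to \eqref{E}, with measurable coefficients and $\sigma=\sqrt a$. Girsanov's theorem is no longer available. Duhamel's formula does not apply directly either, since the Hessian of the semigroup on bounded functions is of order $1/t$, which is not integrable at $0$. In this section, a solution is a weak solution with locally bounded $V$-moment.

\subsection{Main result and example}

Let $V\in C^2(\R^d;[1,\infty))$. We assume that there are $K_0,K_1,K>0$, $\gamma\in(0,1]$ and $\theta\ge0$ such that the following hold for all $x,y\in\R^d$ and $\mu,\nu\in\PP_V$.
\begin{enumerate}
\item[$(C_1)$] {\bf (Lyapunov)} $L_\mu V\le K_0-K_1V$ and $|x|+|\nn V(x)|\le KV(x)$. For every $\vv>0$ there is $C_\vv$ such that $|b(x,\mu)|\le C_\vv V(x)^\vv$.
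\item[$(C_2)$] {\bf (Non-degeneracy)} $K^{-1}I_d\le a(x,\mu)\le KI_d$ and $\|a(x,\mu)-a(y,\mu)\|\le K|x-y|^\gamma$.
\item[$(C_3)$] {\bf (Interaction)} $\|a(x,\mu)-a(x,\nu)\|+|b(x,\mu)-b(x,\nu)|\le\theta\|\mu-\nu\|_V$.
\end{enumerate}

\begin{thm}\label{T4} Assume $(C_1)$--$(C_3)$. Then \eqref{E} has a solution for every initial law in $\PP_V$. There are $\theta_0,c,\lambda>0$, depending only on $d$, $V$ and the constants in $(C_1)$ and $(C_2)$, such that the following holds for $\theta\le\theta_0$. There is a unique invariant probability measure $\bar\mu\in\PP_V$, and every solution satisfies
$$\|\L_{X_t}-\bar\mu\|_V\le c\,\e^{-\lambda t}\,\E V(X_0),\qquad t\ge0.$$
\end{thm}

\paragraph{Example 4.1.} Let $b_0$ be measurable with polynomial growth and $\<b_0(x),x\>\le-|x|$ for large $|x|$. Let $k$ and $Z$ be bounded measurable kernels, with $k(x,y)$ H\"older continuous in $x$ uniformly in $y$. Take
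$$a(x,\mu)=\Big(1+\vv\int k(x,y)\mu(\d y)\Big)I_d,\qquad b(x,\mu)=b_0(x)+\vv\int Z(x,y)\mu(\d y).$$
For small $\vv$, Theorem \ref{T4} applies with $V=\e^{\<x\>}$. One may take $k(x,y)=1_A(y)$ for a ball $A$. Then $a$ is not continuous in $\mu$ for any Wasserstein or H\"older dual distance.

\subsection{Proof of Theorem \ref{T4}}

\paragraph{A. Linear equations.} Let $\mathscr C$ be the class of measurable time dependent coefficients $(a_t,b_t)$ obeying the bounds in $(C_1)$ and $(C_2)$. The corresponding SDEs are weakly well-posed by \cite{SV}. We denote their generators by $L_t$ and their transition kernels by $P_{s,t}$. All constants below are uniform over $\mathscr C$.

Since $|\nn V|\le KV$, the values of $V$ are comparable on balls of radius $2$. For the same reason, there is $\delta>0$ such that $L_tV^{1+\delta}\le C-cV^{1+\delta}$. Hence
\begin{equation}\label{M4}P_{s,t}V\le CV,\qquad P_{s,t}V^{1+\delta}\le CV^{1+\delta},\qquad\pi(V^{1+\delta})\le C,\end{equation}
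where $\pi$ is any invariant probability measure for time independent coefficients in $\mathscr C$.

We use the interior $L^p$-estimate for equations with coefficients measurable in time and uniformly continuous in space \cite[Chapter 5]{K}. For $p>d+2$, $Q_r=(s,s+r)\times B(z,r)$ and $g\in W^{1,2}_p(Q_2)$, it states that
\begin{equation}\label{WP}\big\||\nn g|+|\nn^2g|\big\|_{L^p(Q_1)}\le C\big(1+\|b\|_{L^\infty(Q_2)}\big)^2\big(\|(\partial_t+L_t)g\|_{L^p(Q_2)}+\|g\|_{L^p(Q_2)}\big).\end{equation}
The dependence on $b$ is obtained by covering $Q_1$ with parabolic cylinders of radius $c/(1+\|b\|_{L^\infty(Q_2)})$ and rescaling.

If $f$ is bounded, measurable and vanishes for large $t$, then $g_s=\int_s^\infty P_{s,t}f_t\,\d t$ belongs to $W^{1,2}_{p,loc}$ and solves $(\partial_s+L_s)g=-f$. For bounded $b$ and compactly supported $f$, this follows from the $L^p$-solvability in \cite{K} and the It\^o-Krylov formula. The general case follows by truncation, non-explosion and \eqref{WP}.

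For $0\le f\in C_0^\infty(\R^d)$, the function $P_{s,t}f=f+\int_s^tP_{s,r}L_rf\,\d r$ is therefore a non-negative $W^{1,2}_{p,loc}$ solution of the backward equation. The Harnack inequality of Krylov and Safonov \cite{KS} gives
$$P_{s,s+1}(x,\cdot)\ge\delta_NP_{s+1/2,s+1}(0,\cdot),\qquad|x|\le N,$$
for some $\delta_N>0$. So \eqref{DOB} holds, and the proof of Lemma \ref{LH} yields
\begin{equation}\label{H4}\|\eta P_{s,t}\|_V\le C\e^{-\lambda(t-s)}\|\eta\|_V,\qquad\eta(1)=0.\end{equation}
In particular, time independent coefficients in $\mathscr C$ have a unique invariant probability measure.

\paragraph{B. Regularity of the marginals.} Let $\Gamma_r$ be the centered Gaussian density with covariance $r^2I_d$. The next lemma uses the method of Debussche and Fournier \cite{DF}.

\begin{lem}\label{LS} Let $\zeta=\gamma/(2+\gamma)$, $q_0=1+\zeta/(2d)$, $\tau\in(0,1]$, $\nu(V)\le N$ and $\nu_t=\nu P_{0,t}$. There is $C=C(\tau,N)$ such that for $s,t\ge\tau$ and $r\in(0,1]$,
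$$\|\nu_t-\nu_t*\Gamma_r\|_{\var}\le Cr^\zeta,\qquad\|\nu_t-\nu_s\|_{\var}\le C|t-s|^{\zeta/4},\qquad\Big\|\frac{\d\nu_t}{\d x}\Big\|_{L^{q_0}}\le C.$$
\end{lem}

\begin{proof} By $(C_1)$ and \eqref{M4}, $\E|b_t(X_t)|^2\le C$. Hence $\E|X_t-X_s|^2\le C|t-s|$ for $|t-s|\le1$. For $h\le\tau$, let
$$Y=X_{t-h}+\int_{t-h}^t\sigma_s(X_{t-h})\d B_s.$$
By $(C_2)$, $\E|X_t-Y|\le Ch^{(1+\gamma)/2}$.

Let $|f|\le1$ and $F=f*(\Gamma_r-\Gamma_{r/2})$. Then $|\nn F|\le C/r$. Given the past up to time $t-h$, $Y$ is Gaussian with covariance at least $K^{-1}hI_d$, so $|\E F(Y)|\le Cr/\sqrt h$. Taking $h=\tau r^{4/(2+\gamma)}$, we obtain
$$\|\nu_t*(\Gamma_r-\Gamma_{r/2})\|_{L^1}\le C\big(h^{(1+\gamma)/2}/r+r/\sqrt h\big)\le Cr^\zeta .$$
Summing over $r,r/2,r/4,\dots$ gives the first estimate. The same function has $L^\infty$-norm at most $Cr^{-d}$, hence $L^{q_0}$-norm at most $Cr^{\zeta/(2q_0)}$. Summation gives the third estimate. Finally, $\|\nu_t-\nu_s\|_{\var}\le Cr^\zeta+C|t-s|^{1/2}/r$ for $|t-s|\le1$, and we take $r=|t-s|^{1/4}$.
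\end{proof}

\paragraph{C. The response estimate.}

\begin{lem}\label{LG} There is $q>1$ with the following property. Let $(\bar a,\bar b)\in\mathscr C$ be time independent, with generator $\bar L$ and invariant probability measure $\pi$. Let $(a_t,b_t)\in\mathscr C$ satisfy $\|a_t-\bar a\|_\infty+\|b_t-\bar b\|_\infty\le\xi_t$ with $\xi$ locally bounded. Then $y(t):=\|\pi P_{0,t}-\pi\|_V$ satisfies
$$\|y\|_{L^q(m,m+1)}\le C\sum_{n=0}^m\e^{-\lambda(m-n)}\|\xi\|_{L^q(n,n+1)},\qquad m=0,1,2,\dots$$
\end{lem}

\begin{proof} Let $\varrho$ be the density of $\pi$. The balls $B_z=B(z,1)$, $z\in d^{-1/2}\mathbb Z^d$, cover $\R^d$ with bounded overlap. By Lemma \ref{LS} and interpolation, $\|\varrho\|_{L^q(B_z)}\le C\pi(B_z)^{1-\vv}$ for $q\in(1,q_0)$, where $\vv=\vv(q)\to0$ as $q\downarrow1$. Fix $q$ such that
$$p:=\frac q{q-1}>d+2,\qquad(1+\delta)\vv\le\frac\delta4,\qquad\frac\delta{2\vv}>d.$$
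By H\"older's inequality, \eqref{M4} and $V(z)\ge c(1+|z|)$,
\begin{equation}\label{SUM}\sum_zV(z)^{1+\frac\delta4}\|\varrho\|_{L^q(B_z)}\le C\Big(\sum_zV(z)^{1+\delta}\pi(B_z)\Big)^{1-\vv}\Big(\sum_zV(z)^{-\frac\delta{2\vv}}\Big)^\vv\le C.\end{equation}

Let $f$ be bounded and measurable, vanishing for $t\notin[m,m+1]$, with $|f_t|\le h(t)V$ and $\|h\|_{L^p}\le1$. Put $g_s=\int_s^\infty P_{s,t}f_t\,\d t$. For $n\le m$ and $s\in[n,n+2]$,
$$g_s(x)-g_{n+2}(0)=\int_s^{n+2}P_{s,t}f_t(x)\,\d t+\int_{n+2}^\infty(\delta_xP_{s,n+2}-\delta_0)P_{n+2,t}(f_t)\,\d t.$$
The first term vanishes unless $n\ge m-1$. By \eqref{M4} and \eqref{H4}, the whole expression is bounded in absolute value by $C\e^{-\lambda(m-n)}V(x)$. Apply \eqref{WP} to $g-g_{n+2}(0)$, and note that $(1+|b|)^2\le CV^{\delta/4}$. This gives
$$\big\||\nn g|+|\nn^2g|\big\|_{L^p((n,n+1)\times B_z)}\le C\e^{-\lambda(m-n)}V(z)^{1+\delta/4}.$$
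By H\"older's inequality and \eqref{SUM},
\begin{equation}\label{DU}\int_n^{n+1}\pi\big(|(L_s-\bar L)g_s|\big)\d s\le C\e^{-\lambda(m-n)}\|\xi\|_{L^q(n,n+1)}.\end{equation}

Now apply the It\^o-Krylov formula to $g$ along the stationary $\bar L$-process. Since $g$ is bounded and \eqref{DU} holds, the localization can be removed. As $g_{m+1}=0$, we obtain
$$\int_m^{m+1}(\pi P_{0,t}-\pi)(f_t)\,\d t=\pi(g_0)-\int_m^{m+1}\pi(f_t)\,\d t=\int_0^{m+1}\pi\big((L_s-\bar L)g_s\big)\d s.$$
The supremum of the left side over $f$ and $h$ is $\|y\|_{L^q(m,m+1)}$. So \eqref{DU} proves the lemma.
\end{proof}

\paragraph{D. Exponential ergodicity.} For $\mu\in\PP_V$, let $\Gamma(\mu)$ be the invariant probability measure of the equation frozen at $\mu$. Apply Lemma \ref{LG} with constant $\xi$ and let $m\to\infty$. By \eqref{H4},
$$\|\Gamma(\mu)-\Gamma(\nu)\|_V\le C\theta\|\mu-\nu\|_V.$$
For small $\theta$, $\Gamma$ has a unique fixed point $\bar\mu$ in $\PP_V$. It is the unique invariant probability measure of \eqref{E} in $\PP_V$.

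Let $\mu_t$ be the marginal flow of a solution, and let $P_{s,t}$ correspond to $(a,b)(\cdot,\mu_t)$. Then $\mu_t=\mu_0P_{0,t}$. Put
$$y(t)=\|\bar\mu P_{0,t}-\bar\mu\|_V,\qquad x_m=\|y\|_{L^q(m,m+1)}.$$
By \eqref{H4},
\begin{equation}\label{LAST}\|\mu_t-\bar\mu\|_V\le y(t)+C\e^{-\lambda t}\mu_0(V).\end{equation}
So Lemma \ref{LG} and $(C_3)$ give
$$x_m\le C\theta\sum_{n=0}^m\e^{-\lambda(m-n)}\big\{x_n+\e^{-\lambda n}\mu_0(V)\big\}.$$
Multiplying by $\e^{\lambda m/2}$ and taking the maximum over $m\le N$, we get $x_m\le C\e^{-\lambda m/2}\mu_0(V)$ for small $\theta$.

By \eqref{M4}, Lemma \ref{LS} and the inequality $\|\eta\|_V^{1+\delta}\le\|\eta\|_{\var}^\delta\|\eta\|_{V^{1+\delta}}$, the function $y$ is bounded and uniformly H\"older continuous on $[1,\infty)$, with some exponent $\zeta'>0$. If $t\in[m,m+1]$ and $m\ge1$, then $y\ge\frac12y(t)$ on a subinterval of $[m,m+1]$ of length $c\,y(t)^{1/\zeta'}$. Hence $y(t)^{1+1/(q\zeta')}\le Cx_m$. Since $\mu_0(V)\ge1$, it follows that $y(t)\le C\e^{-\lambda't}\mu_0(V)$ for some $\lambda'>0$. Together with \eqref{LAST}, this proves the convergence.

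\paragraph{E. Existence of solutions.} Let $\mu_0\in\PP_V$. For $n\ge1$, let $\mu^n_t$ be the marginal flow, started from $\mu_0$, of the SDE with coefficients $(a,b)(\cdot,\mu^n_{(t-1/n)^+})$. It is constructed successively on intervals of length $1/n$, and its coefficients belong to $\mathscr C$. By \eqref{M4},
$$\mu^n_t(V1_{\{V>N\}})\le C\mu_0(V1_{\{V>N'\}})+C(N')^{1+\delta}N^{-\delta},\qquad N,N'\ge1.$$
So $V$ is uniformly integrable with respect to all the $\mu^n_t$.

By Lemma \ref{LS}, on compact subsets of $(0,\infty)$ these flows are equicontinuous and pointwise relatively compact in $\|\cdot\|_{\var}$, and hence in $\|\cdot\|_V$. A subsequence converges in $\|\cdot\|_V$, locally uniformly on $(0,\infty)$, to a flow $\mu_t$. By $(C_3)$ and dominated convergence,
$$\mu_t(f)=\mu_0(f)+\int_0^t\mu_s(L_{\mu_s}f)\,\d s,\qquad f\in C_0^\infty(\R^d).$$
Since $\sup_t\mu_t\big(\|a(\cdot,\mu_t)\|+|b(\cdot,\mu_t)|\big)<\infty$, the superposition principle \cite[Theorem 2.5]{TR} gives a weak solution of \eqref{E} with marginals $\mu_t$.\qed

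\begin{thebibliography}{99}
\bibitem{BL} S. Bobkov, M. Ledoux, \emph{Poincar\'e's inequalities and Talagrand's concentration phenomenon for the exponential distribution}, Probab. Theory Related Fields 107 (1997), 383--400.
\bibitem{BKS} V. I. Bogachev, A. I. Kirillov, S. V. Shaposhnikov, \emph{Distances between stationary distributions of diffusions and solvability of nonlinear Fokker-Planck-Kolmogorov equations}, Theory Probab. Appl. 62 (2018), 12--34.
\bibitem{BRS} V. I. Bogachev, M. R\"ockner, S. V. Shaposhnikov, \emph{Convergence in variation of solutions of nonlinear Fokker-Planck-Kolmogorov equations to stationary measures}, J. Funct. Anal. 276 (2019), 3681--3713.
\bibitem{BUT} O. Butkovsky, \emph{On ergodic properties of nonlinear Markov chains and stochastic McKean-Vlasov equations}, Theory Probab. Appl. 58 (2014), 661--674.
\bibitem{DA} R. Datko, \emph{Uniform asymptotic stability of evolutionary processes in a Banach space}, SIAM J. Math. Anal. 3 (1972), 428--445.
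\bibitem{DF} A. Debussche, N. Fournier, \emph{Existence of densities for stable-like driven SDE's with H\"older continuous coefficients}, J. Funct. Anal. 264 (2013), 1757--1778.
\bibitem{DFG} R. Douc, G. Fort, A. Guillin, \emph{Subgeometric rates of convergence of $f$-ergodic strong Markov processes}, Stochastic Process. Appl. 119 (2009), 897--923.
\bibitem{EGZ} A. Eberle, A. Guillin, R. Zimmer, \emph{Quantitative Harris-type theorems for diffusions and McKean-Vlasov processes}, Trans. Amer. Math. Soc. 371 (2019), 7135--7173.
\bibitem{GLWY} A. Guillin, C. L\'eonard, L. Wu, N. Yao, \emph{Transportation-information inequalities for Markov processes}, Probab. Theory Related Fields 144 (2009), 669--695.
\bibitem{HM} M. Hairer, J. C. Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, Progr. Probab. 63, Birkh\"auser, 2011, 109--117.
\bibitem{HWX} S. Hua, T. Wang, L. Xie, \emph{Long-time behavior of McKean-Vlasov stochastic systems with singular coefficients}, arXiv:2609.27267.
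\bibitem{HLM} X. Huang, H. Li, L. Mu, \emph{Exponential ergodicity in $\mathbb W_1$ for SDEs with distribution dependent noise and partially dissipative drifts}, arXiv:2411.14090.
\bibitem{HW} X. Huang, F.-Y. Wang, \emph{Exponential ergodicity for McKean-Vlasov SDEs with singular interactions}, arXiv:2508.13924.
\bibitem{K} N. V. Krylov, \emph{Lectures on Elliptic and Parabolic Equations in Sobolev Spaces}, Amer. Math. Soc., 2008.
\bibitem{KS} N. V. Krylov, M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR-Izv. 16 (1981), 151--164.
\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.
\bibitem{TR} D. Trevisan, \emph{Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients}, Electron. J. Probab. 21 (2016), no. 22.
\bibitem{W23} F.-Y. Wang, \emph{Exponential ergodicity for non-dissipative McKean-Vlasov SDEs}, Bernoulli 29 (2023); arXiv:2101.12562.
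\bibitem{W23b} F.-Y. Wang, \emph{Exponential ergodicity for singular reflecting McKean-Vlasov SDEs}, Stochastic Process. Appl. 160 (2023); arXiv:2108.03908.
\bibitem{WU} L. Wu, \emph{A deviation inequality for non-reversible Markov processes}, Ann. Inst. H. Poincar\'e Probab. Statist. 36 (2000), 435--445.
\end{thebibliography}

\end{document}
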